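# The Adams–Novikov $E_2$-term of $T(m)$ below degree $p^3|v_{m+1}|$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakai and Ravenel carried the method of infinite descent from $T(m+1)$ down to the intermediate spectrum $T(m)_{(1)}$. We complete this descent at the $E_2$-level. For every odd prime $p$ and every $m\ge1$, we determine the Adams–Novikov $E_2$-term of $T(m)$ in internal degrees below $p^3|v_{m+1}|$. This multiplies the known range by approximately $p$. In the same range we solve all additive extension problems in the $E_2$-term of $T(m)_{(1)}$.

## 1. Introduction

Let $p$ be odd and $m\ge 1$, and put $\Gamma(m+1)=BP_*BP/(t_1,\dots,t_m)$. The Adams–Novikov $E_2$-terms of Ravenel's spectra $T(m)$ and $T(m)_{(1)}$ are
$$\operatorname{Ext}_{\Gamma(m+1)}(BP_*,BP_*)\quad\text{and}\quad \operatorname{Ext}_{\Gamma(m+1)}\bigl(BP_*,BP_*\{1,t_{m+1},\dots,t_{m+1}^{p-1}\}\bigr).$$
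Their $0$- and $1$-lines are known; see [R1] and the introduction of [NR]. To my knowledge, the best previous results on the whole $E_2$-terms are these.

- Ravenel [R1] computed $E_2(T(m))$ below degree $p^2|v_{m+1}|$. Nakai and Ravenel [NR] extended this to $p|v_{m+2}|$.
- The main theorem of [NR] gives an associated graded group of $E_2(T(m)_{(1)})$, namely a Cartan–Eilenberg $E_\infty$-term, below $p|v_{m+3}|$. The descent from $T(m)_{(1)}$ to $T(m)$ is not carried out there.

### Notation

We use Hazewinkel's generators and write
$$v=v_1,\quad u=v_2,\quad g=v_{m+1},\quad w=v_{m+2},\quad W=v_{m+3},\quad a=v^{p^{m+1}},\quad c=u^{p^{m+1}}.$$
Thus $g=u$ when $m=1$. Put $\Lambda=\mathbb Z_{(p)}[v_1,\dots,v_{m+1}]$, $\partial=\partial/\partial g$, $I_2=(p,v)$ and $I_3=(p,v,u)$.

We use symbols with the following bidegrees $(s,t)$:
$$|h_{ij}|=(1,p^j|v_{m+i}|),\qquad |b_{ij}|=(2,p^{j+1}|v_{m+i}|),$$
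$$|\beta_n|=(2,n|w|-|v|),\qquad |\gamma_l|=(3,l|W|-|v|-|u|).$$
Writing $E(\cdots)$ for an exterior algebra, define
$$\begin{aligned}
M&=\Lambda[b_{20},b_{11}]/(p,\ v,\ ub_{11}),\\
L&=\Lambda[b_{20},b_{11}]/(p,\ vb_{20}+ub_{11},\ v^{p-1}b_{11}),\\
G&=(\Lambda/I_3)[w,b_{20},b_{11}]\otimes E(h_{20},h_{11})\{\gamma_l:l\ge2\}.
\end{aligned}$$
Subscripts on $M$ and $L$ refer to polynomial degree in $b_{20},b_{11}$. Call a pair $(n,j)$ with $n\ge1$ and $j\ge0$ *ordinary* if $j>0$ or $p\nmid n$. Put
$$\begin{aligned}
V_a={}&\bigoplus_{(n,j)\text{ ordinary}}b_{10}^j\bigl(\beta_nM\oplus w^{n-1}h_{11}M_{\ge1}\bigr)\ \oplus\ \bigoplus_{j\ge1}\beta_{pj}M_{\ge1}\\
&\oplus\ \bigoplus_{j\ge0}w^{pj}L_{\ge2}\ \oplus\ G[b_{10}],\\[4pt]
V_b={}&\bigoplus_{n\ge2,\ p\nmid n}\beta_nM_0\ \oplus\bigoplus_{n\ge2,\ p\nmid n-1}\beta_nM_{\ge1}\ \oplus\bigoplus_{n\ge1,\ p\nmid n}w^{n-1}h_{11}M_{\ge1}\\
&\oplus\ \bigoplus_{j\ge0}w^{pj}\bigl(L_{\ge2}\oplus h_{20}L_{\ge1}\bigr)\ \oplus\ G .
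\end{aligned}$$
Finally let
$$B=\bigoplus_{j\ge1}\Bigl(\Lambda/(p^2,v)\{\mathsf b_j\}\oplus\Lambda/(p,v^{p-1})\{\mathsf x_j\}\oplus\Lambda/I_2\{\mathsf y_j\}\Bigr).$$
The generators $\mathsf b_j,\mathsf x_j,\mathsf y_j$ have $s=2$ and internal degrees $pj|w|-|v|$, $pj|w|-p|v|$ and $pj|w|$ respectively. Define an additive map $\theta:B\to B$, for $\lambda\in\Lambda$, by
$$\theta(\lambda\mathsf b_j)=p(\partial\lambda)\mathsf b_j,\qquad \theta(\lambda\mathsf x_j)=0,\qquad \theta(\lambda\mathsf y_j)=-pc\lambda\,\mathsf b_{j-1}\quad(\mathsf b_0=0).$$

### The result

**Theorem.** *Let $p$ be odd and $m\ge1$. For $s\ge2$ and $t<p^3|v_{m+1}|$ there are isomorphisms of bigraded abelian groups*

**(a)** $\quad E_2^{s,t}(T(m))\cong \ker\theta\ \oplus\ h_{10}\operatorname{coker}\theta\ \oplus\ \bigl(E(h_{10})\otimes V_a\bigr)$,

**(b)** $\quad E_2^{s,t}(T(m)_{(1)})\cong B\oplus V_b$.

Part (a) is the main result. For $T(1)$ at $p=5$ it extends the range from $t<1240$ to $t<6000$. For $m=1$ and every odd $p$, the bound exceeds $2p^4(p-1)$, the target of the program in [NR]. Part (b) replaces an associated graded group by the group itself.

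The theorem concerns the additive structure of $E_2$. It does not determine the Adams–Novikov differentials for $T(m)$, the first of which is the subject of [R3]. Its range stops $2p^3-2p$ degrees short of the bound $p|v_{m+3}|$ that [NR] obtain for $T(m)_{(1)}$.

The proof is independent of the computations in [NR]. We replace the cobar complex by a small complex built from a Tate resolution, compute its associated graded cohomology, and lift the classes explicitly. The nearly additive behavior of $\Gamma(m+1)$ in low degrees was exploited by Ravenel [R2]. The use of fractions is the Greek letter construction of [MRW], and several of our fractions are modeled on those in [NR].

"The range" means $t<p^3|g|$. We treat (a) and (b) together. **In case (b), set $h_{10}=b_{10}=0$ throughout.**

## 2. A small complex

### 2.1. The ring of operations

Put $R=\Lambda[w,W]$, $\tau_i=t_{m+i}$ and $\Sigma=\Lambda[\tau_1,\tau_2,\tau_3]$. Then $(\Lambda,\Sigma)$ is a Hopf algebroid, and $\eta_R$ makes $R$ a right comodule. In the range, $BP_*=R$ and $\Gamma(m+1)=R\otimes_\Lambda\Sigma$. Comparing cobar complexes, the groups to be computed are
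$$\operatorname{Cotor}_\Sigma(R,\Lambda)\quad\text{and}\quad\operatorname{Cotor}_\Sigma(R,\Lambda\{1,\dots,\tau_1^{p-1}\}).$$
Write coactions as $\mu\mapsto\sum r_{\mathbf n}\mu\otimes\tau^{\mathbf n}$. Let $D=\bigoplus\Lambda r_{\mathbf n}$ be the ring of these operations.

Let $\ell_i$ be the coefficients of the logarithm, so $\ell_1=v/p$ and $\ell_2=u/p+v^{p+1}/p^2$. On
$$R_{\mathbb Q}=\mathbb Q[v_1,\dots,v_m,\ell_{m+1},\ell_{m+2},\ell_{m+3}]$$
put $\xi_{i0}=\partial/\partial\ell_{m+i}$. We write differential operators with coefficients on the left and identify them with their symbols in the commutative ring $\Lambda_{\mathbb Q}[\xi_{10},\xi_{20},\xi_{30}]$. Composition is then
$$f*f_1=\sum_{n\ge0} f^{(n)}\,\nabla^nf_1/n!, \tag{1}$$
where $f^{(n)}$ is the $n$th derivative in $\xi_{10}$, and $\nabla=p\partial$ acts on coefficients.

The formula $\eta_R\ell_n=\sum\ell_it_{n-i}^{p^i}$ and Taylor's theorem give the identity of symbols
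$$\sum r_{\mathbf n}\tau^{\mathbf n}=e^{\tau_1\xi_{10}+\ell_1\tau_1^p\xi_{20}+\ell_2\tau_1^{p^2}\xi_{30}}\;e^{\tau_2\xi_{20}+\ell_1\tau_2^p\xi_{30}}\;e^{\tau_3\xi_{30}}. \tag{2}$$
Define three more symbols by
$$p\xi_{11}=v\xi_{20}-\xi_{10}^p,\qquad p\xi_{21}=v\xi_{30}-\xi_{20}^p,\qquad p\xi_{12}=u\xi_{30}+v^p\xi_{21}-\xi_{11}^p. \tag{3}$$
Let $C$ be the commutative $\Lambda$-algebra generated by the six $\xi_{ij}$. Give $\Lambda$ *weight* $0$ and $\xi_{ij}$ weight $p^{i+j-1}$.

**Lemma 1.** *The relations (3) present $C$. In weights below $p^3$ we have $C=D$. Moreover $(C,*)$ is a subring of $D$.*

*Proof.* The algebra presented by (3) is a tower of monic extensions of $\Lambda[\xi_{30},\xi_{21},\xi_{12}]$. It is therefore $\Lambda$-free on the monomials in which $\xi_{10},\xi_{20},\xi_{11}$ have exponents below $p$. So it embeds in its rationalization, which is the ring of symbols.

Let $AH$ be the Artin–Hasse series, which has $p$-integral coefficients. If the Witt vector $(X_j)$ has ghost components $(G_j)$, then
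$$\exp\Bigl(\sum G_j\tau^{p^j}/p^j\Bigr)=\prod AH(X_j\tau^{p^j}).$$
For the three factors of (2), the Witt components of weight below $p^3$ are $(\xi_{10},\xi_{11},X_2)$, $(\xi_{20},\xi_{21})$ and $(\xi_{30})$. Here
$$X_2=\xi_{12}+p^{-2}\bigl((v\xi_{20})^p-(v\xi_{20}-p\xi_{11})^p\bigr)\in\xi_{12}+I_2C.$$
So each $r_{\mathbf n}$ of weight below $p^3$ lies in $C$.

Modulo $I_3$ we have $\xi_{10}^p=\xi_{20}^p=\xi_{11}^p=0$. Hence $r_{\mathbf n}$ reduces to a unit times the monomial whose exponents are the $p$-adic digits of $\mathbf n$. Graded Nakayama gives $C=D$ in these weights.

Put $\varepsilon=\partial u$, so $\varepsilon=1$ if $m=1$ and $\varepsilon=0$ otherwise. Then $\nabla\xi_{12}=\varepsilon\xi_{30}$, and $\nabla$ kills the other $\xi_{ij}$. Thus $\nabla^n/n!$ preserves $C$. So does $f\mapsto f'$, because $\xi_{11}'=-\xi_{10}^{p-1}$ and $\xi_{12}'=(\xi_{10}\xi_{11})^{p-1}$. By (1), $C$ is closed under $*$.

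Induction on the exponent of $\xi_{12}$, using (1), shows that $\Lambda$ and the $\xi_{ij}$ generate $(C,*)$. Hence $C\subset D$. ∎

### 2.2. A resolution

We use Tate's theorem [T, Theorem 4]. Let $(x_i)$ and $(a_j)$ be regular sequences in a Noetherian ring $Q$, with $a_j=\sum c_{ji}x_i$. Adjoin to $Q/(a_j)$ exterior variables $e_i$ with $de_i=x_i$, and divided power variables $\phi_j$ with $d\phi_j=\sum c_{ji}e_i$. The result is a resolution of $Q/(x_i)$.

This gives a resolution $P=C\langle e_{ij},\phi_{10},\phi_{20},\phi_{11}\rangle$ of $\Lambda$, with $de_{ij}=\xi_{ij}$ and
$$\begin{aligned}
d\phi_{10}&=pe_{11}-ve_{20}+\xi_{10}^{p-1}e_{10},\\
d\phi_{20}&=pe_{21}-ve_{30}+\xi_{20}^{p-1}e_{20},\\
d\phi_{11}&=pe_{12}-ue_{30}-v^pe_{21}+\xi_{11}^{p-1}e_{11}.
\end{aligned}$$
In case (b), omit $e_{10}$ and $\phi_{10}$. Then $P$ resolves $\Lambda[\xi_{10}]/(\xi_{10}^p)$. To see this, apply Tate's theorem to the subalgebra generated by the other five symbols, over which $C$ is free.

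We need $P$ to be a resolution over $(C,*)$. Extend $\nabla$ to a derivation of $P$ with $\nabla e_{12}=\varepsilon e_{30}$, vanishing on the other $e_{ij}$ and on the divided powers. It commutes with $d$, and $\nabla^n/n!$ preserves $P$.

Formula (1) now defines an action of $(C,*)$ on the complex $P$; rationally, $\xi_{10}$ acts as $\xi_{10}+\nabla$. For a monomial $\mu$ in the adjoined variables,
$$f*\mu=f\mu+f'\nabla\mu,\qquad \nabla^2\mu=0. \tag{4}$$
So these monomials are also a basis of $P$ over $(C,*)$.

**Lemma 2.** *In the range, $\operatorname{Hom}_{(C,*)}(P,R)$ computes the required $E_2$-term.*

*Proof.* The functor $\operatorname{Hom}_{(C,*)}(P,-)$ is exact. By Lemma 1, on nonnegatively graded comodules and in the range, its $H^0$ consists of the elements killed by all $r_{\mathbf n}$ of weight at least $1$ in case (a), and at least $p$ in case (b). This is the required cotensor product.

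Let $V$ be a nonnegatively graded $\Lambda$-module. The extended comodule $V\otimes_\Lambda\Sigma=\operatorname{Hom}_\Lambda(D,V)$ agrees with $\operatorname{Hom}_\Lambda(C,V)$ in the range, because basis elements of weight at least $p^3$ lower degree by at least $p^3|g|$. On this comodule our functor gives $\operatorname{Hom}_\Lambda(P,V)$, which has no higher cohomology. Now apply the functor to the cobar resolution of $R$. ∎

### 2.3. The differential

Use the coordinates $g,w,W$ and put
$$x=\frac{\partial}{\partial w}-vw^{p-1}\frac{\partial}{\partial W},\qquad y=\frac{\partial}{\partial W},\qquad z=\frac{vy-x^p}{p}.$$
The operators $x,y$ are the coordinate derivatives for $(w,\ W+\ell_1w^p)$. Hazewinkel's relation $p\ell_n=\sum_{i<n}\ell_iv_{n-i}^{p^i}$ and the chain rule give, on $R$,
$$\begin{aligned}
\xi_{10}&=p\partial-(a+pvg^{p-1})x-\bigl(c+p(pu+v^{p+1})g^{p^2-1}\bigr)y,\\
\xi_{20}&=px-a^py,\qquad \xi_{30}=py.
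\end{aligned}\tag{5}$$
This holds also for $m=1$, where $c$ arises by differentiating $\ell_2$ in the term $\ell_2g^{p^2}$.

Give $w,W,h_{ij},b_{ij}$ the weights $p,p^2,p^{i+j-1},p^{i+j}$. Everything in the range has weight below $p^3$. Let $R_<\subset R$ be the part of weight below $p^3$; it is a $C$-submodule.

Apply the Artin–Hasse argument of Lemma 1 to $\exp(wx+(W+\ell_1w^p)y)$. It shows that $R_<$ has a $\Lambda$-basis dual to the functionals
$$\rho\longmapsto(x^iz^jy^l\rho)|_{w=W=0},\qquad 0\le i<p,\quad i+pj+pl<p^2.$$
Denote this basis by $w_nW_l$, where $n=i+pj$. This is tensor notation, not a product in $R$. We omit $w_0$ and $W_0$, and symbols with negative indices are zero.

The basis lies in $\mathbb Z_{(p)}[v,w,W]$, so $\partial$ kills it. By duality,
$$yW_l=W_{l-1},\qquad zw_n=w_{n-p},\qquad x=X+vyA, \tag{6}$$
where $Xw_n=\epsilon_nw_{n-1}$ and
$$(\epsilon_n,\ Aw_n)=\begin{cases}(1,\ 0)&p\nmid n,\\ (-p,\ w_{n+p-1})&p\mid n.\end{cases}$$
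On $R_<$ we have $y^p=z^p=0$.

Our complex is
$$K=\operatorname{Hom}_{(C,*)}(P,R_<)=R_<\otimes E(h_{10},h_{20},h_{11},h_{30},h_{21},h_{12})[b_{10},b_{20},b_{11}].$$
From now on $e_{ij}$ denotes the contraction $\partial/\partial h_{ij}$. Let $\nu=\varepsilon h_{12}e_{30}$ be the transpose of $\nabla$ on the adjoined variables; note that $\nu^2=0$.

By (4), multiplication by $f$ on $P$ transposes to $f-f'\nu$. Put $\Xi_{10}=\xi_{10}-\nu$, $\Xi_{20}=\xi_{20}$ and $\Xi_{30}=\xi_{30}$, and define the other $\Xi_{ij}$ by (3). Then
$$\begin{aligned}
d=\sum h_{ij}\Xi_{ij}&+b_{10}(pe_{11}-ve_{20}+e_{10}\Xi_{10}^{p-1})+b_{20}(pe_{21}-ve_{30}+e_{20}\Xi_{20}^{p-1})\\
&+b_{11}(pe_{12}-ue_{30}-v^pe_{21}+e_{11}\Xi_{11}^{p-1}).
\end{aligned}\tag{7}$$

## 3. Simplifying the differential

Write $v_0=p$ and $\omega=v_0h_{20}+vh_{11}$, and put
$$\begin{aligned}
d'={}&\omega x+(v_0h_{30}+vh_{21})y+h_{12}(uy+v^pz)+b_{10}(v_0e_{11}-ve_{20})\\
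&+b_{20}(v_0e_{21}-ve_{30})+b_{11}(v_0e_{12}-ue_{30}-v^pe_{21}+v^{p-1}x^{p-1}e_{11}).
\end{aligned}$$
We compare $d$ with $d'$ in two ways.

### 3.1. A filtration

Let $\kappa=1$ if $m=1$ and $\kappa=p^{m+1}$ otherwise. Put $\alpha=p\kappa+1$. Assign *orders*
$$\|p\|=1,\qquad\|u\|=-1,\qquad\|g\|=-\kappa,\qquad\|w_nW_l\|=\lfloor n/p\rfloor-(n+pl)\alpha.$$
The other $v_i$ have order $0$, and the remaining generators have the following orders.

| $h_{10}$ | $h_{11}$ | $h_{20},b_{10}$ | $h_{12}$ | $h_{21},b_{11}$ | $h_{30},b_{20}$ |
|---|---|---|---|---|---|
| $-\kappa-\frac12$ | $-\alpha$ | $-\alpha-1$ | $1-p\alpha$ | $-p\alpha$ | $-p\alpha-1$ |

The order of an element is the least order of its monomials. In each internal degree $K$ is finitely generated, and this filtration defines the $p$-adic topology. We have
$$\operatorname{gr}\Lambda=\bar\Lambda:=\mathbb F_p[v_0,v_1,\dots,v_{m+1}].$$

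**Lemma 3.** *The operator $d'$ is homogeneous of order $0$, and $d-d'$ has positive order.*

*Proof.* By (6), $x,y,z$ are homogeneous of orders $\alpha,p\alpha,p\alpha-1$. This gives the first assertion.

Every term of $\Xi_{10}$ has order at least $\kappa+1$. For $cy$ this is the inequality $p\alpha-p^{m+1}\ge\kappa+1$. The operator $\nu$ has order $2$ and is nonzero only when $\kappa=1$.

Since $p(\kappa+1)\ge\alpha+2$, equations (3) and (5) give
$$\Xi_{20}=px+O(\alpha+2),\qquad \Xi_{11}=vx+O(\alpha+1),$$
$$\Xi_{21}=vy+O(p\alpha+1),\qquad \Xi_{12}=uy+v^pz+O(p\alpha),$$
where $O(r)$ denotes order at least $r$. The terms $h_{10}\Xi_{10}$, $b_{10}e_{10}\Xi_{10}^{p-1}$ and $b_{20}e_{20}\Xi_{20}^{p-1}$ have orders at least $\frac12$, $p-\frac52$ and $p-1$. Substitute these estimates in (7). ∎

### 3.2. An exact formula on small elements

Put $\vartheta=p\partial-cy-\nu$. Call an element of $K/(p^\infty,v^\infty)$ *small* if it is killed by
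$$p^2,\quad pv,\quad a,\quad py,\quad p\nu,\quad y^2,\quad y\nu. \tag{8}$$

**Lemma 4.** *On small elements, $d=d'+h_{10}\vartheta$. Also, every element of $K/I_3$ killed by $\nu$ is a cocycle.*

*Proof.* Let $\mathcal O$ be the ring of operators on $K$ generated by $\Lambda,x,y,z,\nu,\partial$. It has no $p$-torsion, and $v,x,y,z,\nu$ are central. Let $J$ be the ideal generated by (8).

Write $\Xi_{10}=p\rho-\chi$, where $\chi=ax+cy+\nu$ and $\rho\in\mathcal O$. Both $p\chi$ and $\chi^2$ lie in $J$. Using $y^p=0$, we obtain modulo $J$
$$\Xi_{10}\equiv\vartheta,\qquad\Xi_{20}\equiv px,\qquad\Xi_{21}\equiv vy,\qquad\Xi_{10}^{p-1}\equiv\Xi_{20}^{p-1}\equiv0.$$

The commutator $[p\rho,\chi]=p(\partial c)y$ lies in $p^3\mathcal O$. Hence
$$\Xi_{10}^p\equiv-\chi^p+p^2\rho\chi^{p-1}\pmod{p^3\mathcal O}.$$
Moreover $\chi^p=a^px^p+p\chi_1$, where $\chi_1$ is an integral combination of mixed monomials of degree $p$ in $ax,cy,\nu$. Therefore
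$$\Xi_{11}=vx+j_0+j_1,\qquad j_0=\chi_1-a^pz,\qquad j_1\in J\cap p\mathcal O.$$

The element $j_0$ is a sum of commuting elements of $J$. Each is divisible by $y$, $z$ or $\nu$, and so has zero $p$th power. Thus $j_0^p\in pJ$. Every other word in $(j_0+j_1)^p$ contains a factor in $p\mathcal O$ and another in $J$. Since $vx$ is central,
$$\Xi_{11}\equiv vx\pmod J,\qquad \Xi_{11}^p\equiv v^px^p\pmod{pJ}.$$

The binomial theorem gives $v^p\Xi_{20}^p\in p^2J$, so $v^p\Xi_{21}\equiv v^{p+1}y\pmod{pJ}$. Now (3) yields $\Xi_{12}\equiv uy+v^pz\pmod J$. Substitution in (7) proves the first assertion.

The second follows from (7), since $g,w,W$ are invariant modulo $I_3$, so that all $\xi_{ij}$ act trivially on $R/I_3$. ∎

### 3.3. A change of basis

For the moment let $v_0$ be an indeterminate, replace $-p$ by $-v_0$ in $\epsilon_n$, and allow all $n,l\ge0$. Over $\Lambda[v_0]$ put
$$S=\{w_n\}\otimes E(h_{20},h_{11})[b_{10}],\qquad U=\{W_l\}\otimes E(h_{30},h_{21},h_{12})[b_{20},b_{11}],$$
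where braces denote the free module on the given basis. Define
$$\begin{aligned}
d_S&=\omega X+b_{10}(v_0e_{11}-ve_{20}),\\
d_U&=(v_0h_{30}+vh_{21}+uh_{12})y+b_{20}(v_0e_{21}-ve_{30})+b_{11}(v_0e_{12}-ue_{30}),\\
d''&=d_S+d_U+v^ph_{12}z+v^{p-1}b_{11}X^{p-1}e_{11}.
\end{aligned}$$
Both $d'$ and $d''$ square to zero on $S\otimes U$, because $x^p=vy-v_0z$ and $X^p=-v_0z$.

Write $x^{p-1}=X^{p-1}+vyA'$ and put $\Omega=\omega A+v^{p-1}b_{11}A'e_{11}$. With graded commutators,
$$d'=d''+vy\Omega-v^pb_{11}e_{21},\qquad [d'',e_{21}]=vy,\qquad[\Omega,e_{21}]=0.$$
Expand $(d')^2=0$ and cancel the injective operator $v$ and the surjective operator $y$. This gives
$$[d'',\Omega]+vy\Omega^2=v^pb_{11}.$$
It follows that $\Phi=1+e_{21}\Omega$ satisfies $d''\Phi=\Phi d'$.

The operator $\Phi$ has inverse $1-e_{21}\Omega$. It preserves weight and order, commutes with $\Lambda,\partial,y,\nu$, and fixes elements not involving $h_{21}$.

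We use $\Phi$ to change basis in $K$ in weights below $p^3$. **In these weights, Lemmas 3 and 4 now hold with $d''$ in place of $d'$.** In particular, in the range,
$$\operatorname{gr}K=E(h_{10})\otimes\bar K,\qquad\text{where }\bar K=(S\otimes U,d'')\text{ over }\bar\Lambda.$$

## 4. The cohomology of $\bar K$

In this section the ground ring is $\bar\Lambda$, and $v_0$ replaces $p$ in $I_2$ and $I_3$. Let $\bar B$ be defined like $B$, with the same replacement. Let $V$ denote $V_a$ or $V_b$, according to the case.

A cocycle with denominators *represents* its image under the successive connecting homomorphisms for $u$ (if present), $v$ and $v_0$.

Put
$$\eta=h_{20}h_{11},\qquad\beta_n=\epsilon_{n-1}w_{n-2}\eta+w_{n-1}b_{10},\qquad\zeta_j=w_{pj-1}h_{20},\qquad\zeta_j'=w_{pj-1}h_{11},$$
$$\sigma_{n,0}=w_n,\qquad \sigma_{n,j}=-w_{n-1}\eta\, b_{10}^{j-1}\quad(j>0).$$
Below, $f$ is a monomial in $b_{20},b_{11}$. For $f\ne1$, choose $\iota f$ by replacing one factor $b_{20}$ by $h_{21}$, or one factor $b_{11}$ by $h_{12}$.

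Let $(\pi_j)$ be one of the sequences $(w_{pj})$ or $(\beta_{pj})$, or, in case (b) only, $(w_{pj}h_{20})$. Each satisfies
$$d''\pi_j\equiv v^ph_{12}\pi_{j-1}\pmod{v_0}. \tag{9}$$

Choose a monomial basis of $V$, and identify $w^n$ with $w_n$. To the monomial generators of $B$ and $V$ assign the following fractions, multiplied by the generator's monomial coefficient in $\Lambda$.

| Row | Generator | Fraction |
|---|---|---|
| 1 | $\sigma\gamma_lf$, with $\sigma$ a monomial of $S$ | $\sigma W_lf/(v_0vu)$ |
| 2 | $b_{10}^j\beta_nf$, with $(n,j)$ ordinary | $\sigma_{n,j}f/(v_0v)$ |
| 3 | $b_{10}^jw_{n-1}h_{11}f$, with $(n,j)$ ordinary | $\sigma_{n,j}\,\iota f/(v_0v)$ |
| 4 | $\pi_jb_{11}f$ | $\pi_{j+1}f/(v_0v^p)$ |
| 5 | $\pi_jb_{20}^k$, with $k\ge1$ | $\bigl(\pi_jW_1/(v_0v)-u\pi_{j+1}/(v_0v^{p+1})\bigr)b_{20}^{k-1}$ |
| 6 | $\mathsf b_j$ | $w_{pj}/(v_0^2v)$ |

The generators $\mathsf x_{j+1}$ and $\mathsf y_{j+1}$ are treated as $w_{pj}b_{11}$ and $w_{pj}b_{20}$, in rows 4 and 5. By (9) and the formula for $d''$, each fraction is a $d''$-cocycle. Each is homogeneous for the order.

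**Proposition 5.** *We have $H^0(\bar K)=\bar\Lambda$. The module $H^1(\bar K)$ is zero in case (a), and is generated by $h_{20},h_{11}$ in case (b). The table defines an isomorphism $\bar B\oplus V\cong H^{\ge2}(\bar K)$ of $\mathbb F_p[v_0]$-modules.*

*Proof.* Grade $U$ by giving $W_l$ degree $l$ and its other five generators degree $1$. Call this the *$U$-degree*. The operators $d_S$ and $d_U$ preserve it, and the last two terms of $d''$ raise it by one.

**Step 1: the factor $U$.** Write $U=\bar\Lambda\otimes U^0$, where $U^0$ is the $\mathbb F_p$-span of the monomials. Write $d_U=v_0d_0+vd_1+ud_2$. The operators $d_i$ make $U^0$ a module over an exterior algebra. For $l\ge2$ put
$$\gamma_l=d_0d_1d_2W_l=W_{l-3}h_{30}h_{21}h_{12}+W_{l-2}(b_{20}h_{12}-b_{11}h_{21}).$$
The elements $\gamma_lf$ are linearly independent. Hence the $W_lf$ with $l\ge2$ freely generate a submodule $F\subset U^0$.

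In $U$-degree $k\ge1$, the space $F$ has dimension $8\binom k2$. The space $U^0$ has dimension $4k^2+2$, the coefficient of $T^k$ in $((1+T)/(1-T))^3$. So $U^0/F$ has dimension $4k+2$ in this degree.

The following $4k+2$ elements therefore form a basis:
$$W_1f,\ h_{30}f\quad(\deg f=k-1),\qquad \iota f,\ f\quad(\deg f=k).$$
To check their independence, note that $F$ is zero in cohomological degree $2k$ here, and use
$$d_1d_0(W_1f)=d_1(h_{30}f)=-b_{20}f,\qquad d_0(h_{30}f)=0,\qquad d_0\iota f=f.$$

Different choices of $\iota f$ differ by multiples of $\gamma_2$. Thus the quotient complex is the degree $k$ part of the Koszul complex of the regular sequence $(v_0,\ vb_{20}+ub_{11})$. It resolves
$$\mathcal R_k=\bigl(\bar\Lambda[b_{20},b_{11}]/(v_0,\ vb_{20}+ub_{11})\bigr)_k.$$
Put $\mathcal R_0=\bar\Lambda$ and $\mathcal R=\bigoplus_{k\ge0}\mathcal R_k$. For $k\ge1$, multiplication by $v$ or by $b_{11}$ is injective on $\mathcal R_k$, and
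$$\mathcal R_k/v=M_k,\qquad\mathcal R_k/v^{p-1}b_{11}\mathcal R_{k-1}=L_k.$$

**Step 2: the $\gamma$-family.** The module $F$ is stable under $b_{11}$. It is also stable under $h_{12}$, since
$$h_{12}W_l=d_2W_{l+1},\qquad[d_0,h_{12}]=b_{11},\qquad[d_1,h_{12}]=[d_2,h_{12}]=0.$$
So $S\otimes F$ is a subcomplex of $\bar K$.

Extend the evident basis of $F$ to a basis of $U^0$. Taking the coordinates of the $\gamma_lf$ modulo $I_3$ defines a map
$$\bar K\to(S/I_3)\{\gamma_lf\}.$$
It is a chain map to a complex with zero differential, since $d''\equiv0$ modulo $I_3$.

Its restriction to $S\otimes F$ is a quasi-isomorphism. Indeed, after filtering by $U$-degree, $S\otimes F$ is the tensor product of $S$ with a sum of Koszul complexes on $(v_0,v,u)$.

The fraction in row 1 maps to $\pm\sigma\gamma_lf$. This is because the last two terms of $d''$ lie in $I_3^2$, and all three $d_i$ must be applied to reach a coordinate $\gamma_lf$.

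Thus row 1 gives a basis of $H(S\otimes F)$, and this group injects into $H(\bar K)$. By Step 1 the cokernel is the cohomology of
$$\bigl(S\otimes\mathcal R,\ \ d_S+v^{p-1}b_{11}X^{p-1}e_{11}\bigr). \tag{10}$$

**Step 3: the images of the other rows.** Direct calculation gives
$$d_S(w_{n-1}h_{20})=-v\beta_n,\qquad d_S(w_{n-1}h_{11})=v_0\beta_n,\qquad d_S\sigma_{n,j}=w_{n-1}\omega b_{10}^j. \tag{11}$$
The last formula holds for ordinary pairs; for the other pairs it has an extra factor $-v_0$. Hence rows 2 and 3 represent their generators in (10), up to sign and terms of higher $U$-degree.

By (9), the first connecting homomorphism sends rows 4 and 5 to
$$h_{12}\pi_jf/v_0\quad\text{and}\quad(h_{21}\pi_j+v^{p-1}h_{12}\pi_{j-1}W_1)b_{20}^{k-1}/v_0.$$
These rows therefore represent $\pi_jb_{11}f$ and $\pi_jb_{20}^k$ in (10). Row 6 represents $v^{-1}d''\zeta_j$, whose image in (10) is $-\beta_{pj}$.

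It remains to show that these classes account exactly for the cohomology of (10) in degrees at least $2$.

**Step 4: case (a).** By (11), $S$ is the direct sum of $\bar\Lambda\cdot1$ and the blocks
$$\bar\Lambda\{\sigma_{n,j},\ w_{n-1}h_{20}b_{10}^j,\ w_{n-1}h_{11}b_{10}^j,\ \beta_nb_{10}^j\},\qquad n\ge1,\ j\ge0.$$
Modulo $v_0$, the element $X^{p-1}w_n$ is $w_{n-p+1}$ if $n\equiv-1\pmod p$, and is zero otherwise. Consequently (10) splits into the sum of the ordinary blocks and the sum of the remaining ones.

Each ordinary block is a Koszul complex on $(v_0,v)$. Its tensor product with $\mathcal R$ has cohomology
$$b_{10}^j(\beta_nM\oplus w_{n-1}h_{11}M_{\ge1}).$$
By Step 3 all these classes survive in the spectral sequence of the $U$-degree filtration.

On the remaining part, the differential of (10) is $\mathcal R$-linear and is given by
$$w_{pj}\mapsto-v_0(v_0\zeta_j+v\zeta'_j),\qquad\zeta_j\mapsto-v\beta_{pj},\qquad\zeta_j'\mapsto v_0\beta_{pj}+v^{p-1}b_{11}w_{pj-p}.$$
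Besides $\bar\Lambda\cdot1$, this part splits into the following complexes, for $j,k\ge1$:
$$\zeta_j\mathcal R_k\hookrightarrow\beta_{pj}\mathcal R_k,\qquad\qquad \zeta_j'\mathcal R_k\hookrightarrow w_{pj-p}\mathcal R_{k+1},$$
$$\bar\Lambda w_{pj}\longrightarrow\bar\Lambda\{\zeta_j,\zeta_j'\}\longrightarrow\bar\Lambda\beta_{pj}\oplus w_{pj-p}\mathcal R_1.$$
The first two have cokernels $\beta_{pj}M_k$ and $w_{pj-p}L_{k+1}$.

In the third, $\lambda\zeta_j+\lambda'\zeta_j'$ is a cycle exactly when $v\lambda=v_0\lambda'$ and $v_0\mid\lambda'$. Such an element is a boundary, so only the cokernel is nonzero. The cokernel has the $\mathbb F_p$-basis
$$\lambda\beta_{pj},\qquad \lambda v^iw_{pj-p}b_{11}\ \ (0\le i<p),\qquad\lambda w_{pj-p}b_{20},$$
where $\lambda$ runs over the monomials in $v_2,\dots,v_{m+1}$. Since $v_0\beta_{pj}=-v^{p-1}w_{pj-p}b_{11}$, this is the $j$th summand of $\bar B$. This proves case (a).

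**Step 5: case (b).** Now $S$ is the sum of the complexes
$$\bar\Lambda\{w_n,\ w_{n-1}h_{20},\ w_{n-1}h_{11},\ w_{n-2}\eta\},$$
and (10) splits according to $n$ modulo $p$. For $n\not\equiv0,1$ the calculation for ordinary blocks applies. For $n\equiv0$ the second calculation of Step 4 applies.

For $n=pj+1$ put $\eta_j=w_{pj-1}\eta$, so $\eta_0=0$. The differential is
$$w_{pj+1}\mapsto w_{pj}\omega,\qquad w_{pj}h_{20}\mapsto v_0v\eta_j,\qquad w_{pj}h_{11}\mapsto-v_0^2\eta_j,$$
$$\eta_j\mapsto-v^{p-1}b_{11}w_{pj-p}h_{20}.$$
The cohomology of $U$-degree zero consists of $\bar\Lambda\{h_{20},h_{11}\}/(\omega)$ and a copy of $M_0$ on $\beta_{pj+1}=-v_0\eta_j$ for each $j\ge1$. In $U$-degree $k\ge1$ it consists of $w_{pj}h_{11}M_k\oplus w_{pj}h_{20}L_k$ for $j\ge0$. This gives the remaining summands of $V_b$. ∎

## 5. Lifting to $K$

**Lemma 6.** *In the range, every homogeneous class in $H^1(\operatorname{gr}K)$ is represented by the leading term of a cocycle of $K$. In case (a), $\lambda h_{10}$ is a cocycle modulo $p$ for every $\lambda\in\Lambda$.*

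*Proof.* By Proposition 5 it suffices to treat $\lambda h_{10}$ in case (a), and $\lambda h_{11}$ and $\lambda h_{20}$ in case (b). In each case we choose $\rho\in R_{\mathbb Q}$ so that $d\rho$ is integral and has this leading term.

On $\Lambda_{\mathbb Q}$ we have $\xi_{10}=p\partial$ and $\xi_{11}=q:=-p^{p-1}\partial^p$. Both are surjective, and $q$ has order at least $\alpha+1$. Our choices will satisfy $\xi_{30}\rho=\xi_{21}\rho=0$. Thus
$$\xi_{12}\rho=-p^{-1}\xi_{11}^{p-1}(\xi_{11}\rho),\qquad \|h_{12}\xi_{12}\rho\|\ge\|h_{11}\xi_{11}\rho\|.$$

*For $\lambda h_{10}$,* take $\rho\in\Lambda_{\mathbb Q}$ with $p\partial\rho=\lambda$. Then $\xi_{11}\rho=-p^{p-2}\partial^{p-1}\lambda$, and both this and $\xi_{12}\rho$ lie in $p\Lambda$. The corresponding terms of $d\rho$ have order at least $\|\lambda h_{10}\|+p-\frac52$.

*For $\lambda h_{11}$,* take $\rho\in\Lambda_{\mathbb Q}$ with $q\rho=\lambda$. Then $d\rho=\lambda h_{11}-p^{-1}q^{p-1}(\lambda)h_{12}$. The second term is integral and has higher order.

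*For $\lambda h_{20}$,* note that
$$\xi_{11}(\lambda\ell_{m+2})=v\lambda/p+\ell_{m+2}\,q\lambda,\qquad \ell_{m+2}\in w/p+\Lambda_{\mathbb Q}.$$
So there is $\rho\in\lambda\ell_{m+2}+\Lambda_{\mathbb Q}$ with $\xi_{11}\rho=w\,q(\lambda)/p\in pR$. Then $\xi_{20}\rho=\lambda$, and the other terms of $d\rho$ are integral and have higher order. ∎

### Proof of the Theorem

Let $T$ be the complex $E(h_{10})\otimes(B\oplus V)$, restricted to the range, with differential $h_{10}\theta$ on $B$ and zero on the other summands. We must show that $H^s(T)\cong H^s(K)$ for $s\ge2$.

We first construct an additive map
$$\psi:T^s\to(K/p^\infty)^{s-1}$$
that anticommutes with the differentials. Read the fractions of the table in $K$, with $v_0=p$, and multiply them by $h_{10}$ for the generators divisible by $h_{10}$. Their numerators have weight below $p^3$, and the fractions in rows 2–6 are small.

**Generators of $E(h_{10})\otimes V$.** Row 1 gives $d$-cocycles by the second assertion of Lemma 4. By its first assertion, the other fractions are $d$-cocycles if they are divisible by $h_{10}$ or killed by $\vartheta$.

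This leaves only row 5 in case (a). For such a fraction $\mu$, with coefficient $\lambda$,
$$\vartheta\mu=-c\lambda\,\pi_jb_{20}^{k-1}/(pv).$$
Here either $\pi_j=\beta_{pj}$, or $\pi_j=w_{pj}$ and $k\ge2$. In $K/(p^\infty,v^\infty)$ we have
$$\frac{\beta_{pj}}{pv}=-d''\frac{\zeta_j}{pv^2},\qquad
\frac{w_{pj}b_{20}}{pv}=d''\left(\frac{\zeta_j'W_1}{pv}-\frac{w_{pj}h_{30}}{pv^2}-\frac{u\zeta'_{j+1}}{pv^{p+1}}\right).$$
The second identity uses $d''\zeta'_{j+1}\equiv v^{p-1}b_{11}w_{pj}+v^ph_{12}\zeta_j'\pmod p$.

Thus $\vartheta\mu=d''\mu_1$, where $\mu_1$ is small, is killed by $p$, and has the same order as $\vartheta\mu$. By Lemma 4, $\mu+h_{10}\mu_1$ is a $d$-cocycle with leading term $\mu$.

For each generator, apply the connecting homomorphisms for $u$ (in row 1) and $v$ to the cocycle just obtained. The result is a cocycle in $K/p^\infty$ killed by $p$. Take it as the value of $\psi$.

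**Generators of $E(h_{10})\otimes B$.** The fractions define an additive map $\psi_0$ to $v^{-1}K/p^\infty$. In $K/(p^\infty,v^\infty)$ we have
$$\vartheta\psi_0(\lambda\mathsf b_j)=\frac{(\partial\lambda)w_{pj}}{pv},\qquad\vartheta\psi_0(\lambda\mathsf x_j)=0,\qquad\vartheta\psi_0(\lambda\mathsf y_j)=-\frac{c\lambda w_{pj-p}}{pv}.$$
These are the formulas for $\theta$, except on $\lambda\mathsf y_1$. So, away from these generators, Lemma 4 shows that
$$\psi=d\psi_0-\psi_0d_T$$
takes values in $K/p^\infty$. It anticommutes with the differentials by construction.

The generators $\lambda\mathsf y_1$ span a direct summand of $T$ with zero differential. On them put
$$\psi(\lambda\mathsf y_1)=d\psi_0(\lambda\mathsf y_1)+c\lambda h_{10}/(pv).$$
This lies in $K/p^\infty$ and is a cocycle by Lemma 6. The added term has higher order.

**Comparison.** Filter $T$ by giving each generator the order of its fraction, with $\|p\|=1$. Since $h_{10}\vartheta$ has positive order,
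$$\operatorname{gr}T=E(h_{10})\otimes(\bar B\oplus V)$$
with zero differential.

Choose all lifts in the connecting homomorphisms using the monomial basis of $K$. By Lemma 3, $\psi$ is then filtered, and its leading terms are obtained by performing the same operations with $d''$ in $\operatorname{gr}K$.

Pull back $0\to K\to K_{\mathbb Q}\to K/p^\infty\to0$ along $\psi$. This gives a strictly filtered exact sequence
$$0\to K\to\widetilde K\to T[1]\to0,\qquad T[1]^s=T^{s+1}.$$
By Proposition 5, the connecting map of the associated graded sequence is an isomorphism
$$\operatorname{gr}T\ \cong\ H^{\ge2}(\operatorname{gr}K).$$
Therefore $H^s(\operatorname{gr}\widetilde K)=0$ for $s\ge2$, and $H^1(\operatorname{gr}K)\to H^1(\operatorname{gr}\widetilde K)$ is onto.

In each internal degree these complexes are finitely generated over $\mathbb Z_{(p)}$. After tensoring with the faithfully flat ring $\mathbb Z_p$, their filtrations are complete. Successive approximation gives $H^s(\widetilde K)=0$ for $s\ge2$. Together with Lemma 6, it also shows that $H^1(K)\to H^1(\widetilde K)$ is onto.

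The long exact sequence now gives $H^s(T)\cong H^s(K)$ for all $s\ge2$. By Lemma 2, this proves both parts of the Theorem. ∎

**Remark.** For $p=3$ and $m=1$, the arXiv version of [NR] tabulates 61 elements of $E_2(T(1)_{(1)})$. Part (b) reproduces the bidegrees of all of them except $\widehat\beta_1$. That class is $b_{10}$, which vanishes in $E_2(T(m)_{(1)})$; it is also removed by the formula for $\operatorname{coker}\rho_*$ in [NR].
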